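\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LCAA}{\mathsf{LCA}_{\A}}
\newcommand{\LCAAC}{\mathsf{LCA}_{\A,\mathsf{C}}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}_{\infty}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}_{\infty}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{Ex}}_{\infty}}
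\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\cone}{cone}

\title[Locally compact modules via Verdier quotients]{$K$-Theory of Locally Compact Modules via Verdier Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally compact modules, $K$-theory, Verdier quotient}
\subjclass[2020]{19B28, 19F05, 22B05; 18G80}

\begin{document}

\begin{abstract}
We give a short proof of the fiber sequence which computes the localizing invariants of locally compact modules over an order. All the required localizations come from a single classical criterion of Verdier, which we check by factoring chain maps. The main point is that an acyclic complex, taken modulo an open compactly generated subcomplex, has finitely generated cohomology. The proof needs no localization theory of exact categories, and it applies to every ring whose additive group is finitely generated.
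\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a $\bZ$-order $\A$ in a finite-dimensional semisimple $\bQ$-algebra $A$, and put $\A_\bR=\A\otimes_\bZ\bR=A\otimes_\bQ\bR$. Modules are right modules. We denote the categories of all modules and of finitely generated modules by $\Mod(-)$ and $\smod(-)$, and the exact category of locally compact $\A$-modules by $\LCAA$. This note contains a direct proof of the following result.

\begin{theorem}\label{thm:main}
Let $\DD$ be a stable $\infty$-category and let $K\colon\Cat\to\DD$ be a localizing invariant. Then $-\otimes_\bZ\bR$ and the inclusion $\smod(\A_\bR)\to\LCAA$ induce a canonical fiber sequence
\[K(\smod(\A))\to K(\smod(\A_\bR))\to K(\LCAA).\]
The same holds for every ring $\A$ whose additive group is finitely generated, with $\A_\bR=\A\otimes_\bZ\bR$.
\end{theorem}

Our terminology is that of \cite{BGT}, but all we use about $K$ is that it takes exact sequences of stable $\infty$-categories to fiber sequences. For an exact category $\mathsf{C}$, the symbol $K(\mathsf{C})$ stands for the value of $K$ on the bounded derived $\infty$-category $\Db(\mathsf{C})$. We form $\Cat$ in a universe in which $\LCAA$ is small (but see Remark~\ref{rem:size}).

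Clausen discovered the theorem for $\A=\bZ$ and second-countable groups \cite[Theorem~3.4]{Clausen}. His proof combines computations of Hoffmann and Spitzweck \cite{HS} with a cone construction for stable $\infty$-categories. Braunling treated rings of integers \cite{BraunlingIntegers} and then orders \cite[Theorem~11.4]{BraunlingETNC} by verifying the $s$-filtering conditions of Schlichting's localization theorem. The simplest earlier proof that we know of is due to Braunling, Henrard and van Roosmalen \cite{BHR}. They divide $\LCAA$ by the compact modules, pass to the exact hull of the resulting one-sided exact category, and divide again by the vector modules, using the localization theory of \cite{HRa,HRb}. They then construct an inverse to the functor from $\Mod\A/\smod\A$ to this quotient, by means of a torsion pair in a third quotient of $\LCAA$.

We keep the plan of \cite{BHR}: the order in which compact and vector modules are removed, and the concluding diagram, are taken from there. The comparison with $\Mod\A/\smod\A$ goes back to \cite{BraunlingIntegers,BraunlingETNC}. The use of two Eilenberg swindles goes back to \cite{Clausen}, where it is credited to Lurie.

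What we change is the construction and identification of the quotients, which is where the work lies. We form them from the homotopy category of complexes, so that they exist for formal reasons. By Verdier's criterion (\S\ref{sec:verdier}), identifying the pieces then comes down to factoring chain maps whose target is a complex of compact, vector or discrete modules. This is done in \S\ref{sec:structure}. For compact and vector targets, it follows from the injectivity of $\bR/\bZ$ and $\bR$. For a discrete target, we divide the source by an open compactly generated subcomplex of the kernel (Lemma~\ref{lem:discrete}). The theorem is deduced in \S\ref{sec:ktheory}.

In this way the $s$-filtering and percolating conditions, one-sided exact categories, exact hulls, the torsion pair and the inverse functor all become unnecessary. So do the injectivity of vector modules and the splitting of vector summands, which is why semisimplicity plays no role. We quote only textbook homological algebra and four classical facts about locally compact abelian \emph{groups}, listed in Theorem~\ref{thm:classical}.

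\section{Verdier quotients}\label{sec:verdier}

Here we fix notation and recall the formal tools. Nothing in this section is new.

\subsection{Derived categories and localizing invariants}\label{sec:conventions}

For a class $\GG$ of objects in a stable $\infty$-category $\KK$, let $\langle\GG\rangle$ be the thick subcategory it generates. The Verdier quotient $\KK\to\KK/\langle\GG\rangle$ is the universal exact functor annihilating $\GG$, and on homotopy categories it is the usual Verdier quotient. An exact functor is fully faithful, or an equivalence, if and only if it is so on homotopy categories. Every fully faithful exact functor $\cS\to\KK$ gives an exact sequence $\cS\to\KK\to\KK/\cS$. For all of this, see \cite[\S5]{BGT} and \cite[Theorem~I.3.3]{NS}.

For an exact category $\mathsf{C}$, we write $\Kb(\mathsf{C})$ for the stable $\infty$-category of bounded complexes, whose homotopy category consists of chain maps modulo homotopy. Its quotient by the acyclic complexes is $\Db(\mathsf{C})$. Exact functors, and natural transformations between them, pass to $\Db$ by being applied degreewise. We need two more standard facts.

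\begin{itemize}
\item[(S)] \emph{If $\mathsf{C}$ has an exact endofunctor $F$ with $F\cong\mathrm{id}\oplus F$, then $K(\mathsf{C})\simeq0$.} This is the Eilenberg swindle: $K$ preserves finite products, so $K(F)=\mathrm{id}+K(F)$ up to homotopy.
\item[(N)] \emph{For a right noetherian ring $R$, the functor $\Db(\smod R)\to\Db(\Mod R)$ is fully faithful. Its essential image consists of the complexes with finitely generated cohomology.} See the dual of \cite[Theorem~13.2.8]{KS}.
\end{itemize}

\subsection{A criterion for full faithfulness}

The next lemma is a form of a criterion of Verdier \cite{Verdier}; compare \cite[Proposition~10.2.6]{KS}. We include the proof, since we want to test the hypothesis on generators only.

\begin{lemma}\label{lem:verdier}
Let $\cS_0\subseteq\cS$ be full stable subcategories of a stable $\infty$-category $\KK$, and let $\GG$ be a class of objects of $\KK$ closed under shifts. Assume that
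\begin{enumerate}
\item[(a)] $\cS_0\subseteq\langle\GG\rangle$, and
\item[(b)] every morphism from an object of $\GG$ to an object of $\cS$ factors through an object of $\cS_0$.
\end{enumerate}
Then $\cS/\cS_0\to\KK/\langle\GG\rangle$ is fully faithful.
\end{lemma}

\begin{proof}
We work with homotopy categories, and may assume that $\cS_0$ and $\cS$ are closed under isomorphisms. For $X\in\KK$ and $S\in\cS$, the calculus of fractions gives
\[\Hom_{\KK/\cS_0}(X,S)=\varinjlim_{S\to S'}\Hom_\KK(X,S'),\]
where $S\to S'$ runs through the morphisms with cone in $\cS_0$. Every such $S'$ lies in $\cS$. Hence $\cS/\cS_0\to\KK/\cS_0$ is fully faithful. For the same reason, (b) shows that the displayed group vanishes for all $X\in\GG$, and therefore for all $X\in\langle\GG\rangle$.

By (a), we obtain $\KK/\langle\GG\rangle$ from $\KK/\cS_0$ by inverting the morphisms $X'\to X$ whose cone lies in the image of $\langle\GG\rangle$. By the vanishing just shown, $\Hom_{\KK/\cS_0}(-,S)$ takes these morphisms to bijections. Thus
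\[\Hom_{\KK/\langle\GG\rangle}(X,S)=\varinjlim_{X'\to X}\Hom_{\KK/\cS_0}(X',S)=\Hom_{\KK/\cS_0}(X,S).\qedhere\]
\end{proof}

\section{Structure theory of complexes of locally compact modules}\label{sec:structure}

From now on, $\A$ is any ring whose additive group is finitely generated, say by $a_1=1,a_2,\dots,a_r$. In particular, $\A$ is noetherian.

An object of $\LCAA$ is a Hausdorff locally compact abelian (LCA) group on which $\A$ acts by continuous endomorphisms. Morphisms are continuous module maps. Up to isomorphism, the conflations are the sequences $N\rightarrowtail M\twoheadrightarrow M/N$ with $N$ a closed submodule. So a complex $X$ is acyclic precisely when each map
\[d\colon X^n\to Z^{n+1}X:=\ker(d\colon X^{n+1}\to X^{n+2})\]
is surjective and open.

We call a module \emph{compact}, \emph{discrete} or \emph{compactly generated} if its underlying topological group is so, and a \emph{vector module} if that group is isomorphic to some $\bR^n$. We apply these words, and the word \emph{open}, to complexes degreewise. The compact modules form an abelian category $\LCAAC$, and the discrete ones form $\Mod\A$. The vector modules form $\smod\A_\bR$, because continuous homomorphisms $\bR^m\to\bR^n$ are linear. All three are full subcategories of $\LCAA$, and their short exact sequences are conflations.

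The topological input is the following, where $\bT=\bR/\bZ$.

\begin{theorem}\label{thm:classical}
Let $G$ be an LCA group and $H\subseteq G$ a closed subgroup.
\begin{enumerate}
\item\label{it:structure} If $G$ is compactly generated, then $G\cong C\times\bR^m\times\bZ^n$ with $C$ compact \cite[(9.8)]{HewittRoss}.
\item\label{it:closed} If $G$ is compactly generated, then so is $H$ \cite[Theorem~2.6]{Moskowitz}.
\item\label{it:injective} Continuous homomorphisms from $H$ to $\bT$ or to $\bR$ extend continuously to homomorphisms on $G$ \cite[(24.12), (24.36)]{HewittRoss}.
\item\label{it:separate} The continuous homomorphisms $G\to\bT$ separate points \cite[(22.17)]{HewittRoss}.
\end{enumerate}
\end{theorem}

We begin with a weak form of the structure theorem for modules; compare \cite[\S2]{BraunlingIntegers} and \cite[Lemma~6.5]{BraunlingETNC}.

\begin{lemma}\label{lem:open}\leavevmode
\begin{enumerate}
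\item\label{it:subcomplex} Every complex in $\LCAA$ has an open compactly generated subcomplex.
\item\label{it:filtration} Every $M\in\LCAA$ has closed submodules $C\subseteq M'\subseteq M$ such that $C$ is compact, $M'/C$ is a vector module, and $M/M'$ is discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
If $B$ is a compact neighborhood of $0$ in a module $M$, then the subgroup generated by the compact set $Ba_1\cup\dots\cup Ba_r$ is an open submodule $W\subseteq M$.

(1) Given a complex $X$, choose such a submodule $W^n\subseteq X^n$ in each degree. Then $U^n=W^n+dW^{n-1}$ defines the required subcomplex.

(2) Write $W\cong C\times\bR^m\times\bZ^n$ as a group and let $M'=C\times\bR^m$. All continuous homomorphisms $C\to\bR^m\times\bZ^n$ and $M'\to\bZ^n$ vanish. Hence every continuous endomorphism of $W$ preserves $C$ and $M'$, so both are submodules. As $M'$ is open in $M$, the quotient $M/M'$ is discrete.
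\end{proof}

The next two lemmas will supply hypothesis (b) of Lemma~\ref{lem:verdier}. The first is the usual argument with injective resolutions.

\begin{lemma}\label{lem:cv}
Let $f\colon X\to Y$ be a chain map of bounded complexes in $\LCAA$.
\begin{enumerate}
\item If $Y$ is compact and $X$ is acyclic, then $f$ factors through a bounded acyclic compact complex.
\item If $Y$ is a vector complex and $X$ is acyclic or compact, then $f$ factors through a bounded acyclic vector complex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\BB=\LCAAC$ in case (1) and $\BB=\smod\A_\bR$ in case (2). We first show that every $M\in\BB$ embeds in an object of $\BB$ which is injective in $\LCAA$.

Choose an injective continuous homomorphism $g\colon M\to G$, where $G$ is a product of circles in case (1) and $G=\bR^n$ in case (2). This is possible by Theorem~\ref{thm:classical}\eqref{it:separate}. View $\Hom_\bZ(\A,G)$ as a closed subgroup of $G^r$, with the action $(\varphi a)(x)=\varphi(ax)$. It belongs to $\BB$, and evaluation at $1$ is a natural bijection
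\[\Hom_{\LCAA}(N,\Hom_\bZ(\A,G))\cong\Hom_{\mathrm{cont}}(N,G),\qquad N\in\LCAA.\]
So $\Hom_\bZ(\A,G)$ is injective in $\LCAA$ by Theorem~\ref{thm:classical}\eqref{it:injective}, and $g$ corresponds to the desired embedding.

Consequently, there is a quasi-isomorphism $j\colon Y\to I$ of complexes in the abelian category $\BB$, where $I$ is bounded below and its terms are injective in $\LCAA$. The map $jf$ is null-homotopic. For acyclic $X$, this follows from the injectivity of the terms of $I$. In the remaining case $jf=0$, since $\bR^n$ has no nonzero compact subgroup.

Choose $n$ such that $X$ and $Y$ vanish in degrees $\geq n$. Both $j$ and the null-homotopy take values in the canonical truncation $\tau_{\leq n}I$, and $Y\to\tau_{\leq n}I$ is still a quasi-isomorphism. Thus $f$ factors through $\cone(Y\to\tau_{\leq n}I)[-1]$, which is a bounded acyclic complex in $\BB$.
\end{proof}

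\begin{lemma}\label{lem:discrete}
Let $f\colon X\to Y$ be a chain map of bounded complexes in $\LCAA$, with $Y$ discrete. If $X$ is an acyclic, compact or vector complex, then $f$ factors through a bounded discrete complex with finitely generated cohomology.
\end{lemma}

\begin{proof}
If $X$ is a compact or vector complex, then each $f(X^n)$ is compact or connected. So $f(X)$ is a complex of finite modules, and we are done.

Let $X$ be acyclic. Since $Y$ is discrete, $\ker f$ is open in $X$. By Lemma~\ref{lem:open}\eqref{it:subcomplex}, it contains an open compactly generated subcomplex $U$. Then $f$ factors through the discrete complex $X/U$. As $X$ is exact as a complex of abstract modules, we have
\[H^n(X/U)\cong H^{n+1}(U)=Z^{n+1}U/dU^n.\]
The group $Z^{n+1}U$ is closed in $U^{n+1}$, hence compactly generated by Theorem~\ref{thm:classical}\eqref{it:closed}. Its subgroup $dU^n$ is open, because $U^n$ is open in $X^n$ and $d\colon X^n\to Z^{n+1}X$ is an open map. The quotient group is therefore discrete and compactly generated, that is, finitely generated.
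\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of locally compact modules}\label{sec:ktheory}

Put $\KK=\Kb(\LCAA)$. Let $\mathrm{Ac}$, $\mathrm{Cpt}$ and $\mathrm{Vec}$ be the classes of acyclic, compact and vector complexes in $\KK$. We consider the successive Verdier quotients
\[\Db(\LCAA)=\KK/\langle\mathrm{Ac}\rangle\ \longrightarrow\ \EE:=\KK/\langle\mathrm{Ac},\mathrm{Cpt}\rangle\ \longrightarrow\ \FF:=\KK/\langle\mathrm{Ac},\mathrm{Cpt},\mathrm{Vec}\rangle,\]
and apply Lemma~\ref{lem:verdier} once to each of them.

\subsection{The localizations \texorpdfstring{$\Db(\LCAA)\to\EE\to\FF$}{at compact and vector modules}}

\begin{proposition}\label{prop:sequences}
The inclusions of the compact and of the vector modules induce exact sequences
\[\Db(\LCAAC)\to\Db(\LCAA)\to\EE\qquad\text{and}\qquad\Db(\smod\A_\bR)\to\EE\to\FF.\]
Moreover, $K(\LCAA)\to K(\EE)$ is an equivalence for every localizing invariant $K$.
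\end{proposition}

\begin{proof}
In each sequence, the third term is by construction the quotient of the second by the image of the first. So it suffices to show that the first functor is fully faithful. We apply Lemma~\ref{lem:verdier} to
\[(\cS,\GG)=(\Kb(\LCAAC),\ \mathrm{Ac})\qquad\text{and}\qquad(\cS,\GG)=(\Kb(\smod\A_\bR),\ \mathrm{Ac}\cup\mathrm{Cpt}),\]
with $\cS_0$ the acyclic complexes in $\cS$. Hypothesis (a) is clear, and (b) is Lemma~\ref{lem:cv}. For the last claim, note that $K(\LCAAC)\simeq0$ by (S), applied to $M\mapsto\prod_{\mathbb{N}}M$.
\end{proof}

\subsection{The equivalence \texorpdfstring{$\Db(\Mod\A)/\Db(\smod\A)\simeq\FF$}{with discrete modules}}

The following observation extends \cite[Remark~4.6]{BHR}. We give finitely generated $\A$-modules the discrete topology.

\begin{lemma}\label{lem:lattice}
For every $Y\in\Db(\smod\A)$, the natural map $\eta_Y\colon Y\to Y\otimes_\bZ\bR$ is an equivalence in $\EE$.
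\end{lemma}

\begin{proof}
As $\eta$ is a transformation between exact functors $\Db(\smod\A)\to\EE$, we may assume that $Y$ is a module. Then $\eta_Y$ has finite kernel and its image is a full lattice. So it is a deflation with compact kernel followed by an inflation with compact cokernel. Both become equivalences in $\EE$.
\end{proof}

\begin{proposition}\label{prop:equivalence}
The inclusion of the discrete modules induces an equivalence
\[\Phi\colon\Db(\Mod\A)/\Db(\smod\A)\to\FF.\]
\end{proposition}

\begin{proof}
Let $\cS=\Kb(\Mod\A)$, let $\cS_0\subseteq\cS$ consist of the complexes with finitely generated cohomology, and let $\GG=\mathrm{Ac}\cup\mathrm{Cpt}\cup\mathrm{Vec}$. By (N), the source of $\Phi$ is $\cS/\cS_0$.

Again by (N), an object of $\cS_0$ is quasi-isomorphic to a bounded complex of finitely generated modules. By Lemma~\ref{lem:lattice}, it is equivalent in $\EE$ to a vector complex. It therefore vanishes in $\FF$, which means that it lies in $\langle\GG\rangle$. This is hypothesis (a) of Lemma~\ref{lem:verdier}, and hypothesis (b) is Lemma~\ref{lem:discrete}. Hence $\Phi$ is well defined and fully faithful.

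In particular, the essential image of $\Phi$ is a stable subcategory of $\FF$. It contains every module $M$, since the map $M\to M/M'$ from Lemma~\ref{lem:open}\eqref{it:filtration} is an equivalence in $\FF$. Every bounded complex is a finite extension of shifts of modules, so $\Phi$ is essentially surjective.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The natural equivalence $\eta$ of Lemma~\ref{lem:lattice} makes the left square of
\[\xymatrix{
\Db(\smod\A)\ar[r]\ar[d]_{-\otimes_\bZ\bR} & \Db(\Mod\A)\ar[r]\ar[d] & \Db(\Mod\A)/\Db(\smod\A)\ar[d]^{\Phi}\\
\Db(\smod\A_\bR)\ar[r] & \EE\ar[r] & \FF
}\]
commute. The rows are exact by (N) and Proposition~\ref{prop:sequences}. The functor induced on the quotients is $\Phi$, which is an equivalence by Proposition~\ref{prop:equivalence}. Applying $K$, we get a map of cofiber sequences in $\DD$ which is an equivalence on the third terms. So $K$ takes the left square to a bicartesian square.

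The upper right corner of that square is $K(\Mod\A)$, which vanishes by (S), applied to $M\mapsto\bigoplus_{\mathbb{N}}M$. The lower right corner is $K(\EE)$, which Proposition~\ref{prop:sequences} identifies with $K(\LCAA)$. The square is thus a fiber sequence
\[K(\smod(\A))\to K(\smod(\A_\bR))\to K(\LCAA)\]
with the stated maps. It is canonical, as no choice enters the definition of the functors or of $\eta$.
\end{proof}

\begin{remark}\label{rem:size}
The same proof works for second-countable modules, the setting of \cite{Clausen}, with $\Mod\A$ replaced by the countable modules. Indeed, both swindles are countable, (N) remains valid, and a second-countable compact abelian group embeds in a countable product of circles.
\end{remark}

\end{document}
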